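\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\jump}{\operatorname{jump}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\E}{\mathbb{E}}

\title{Dynamic Low-Stretch Trees via Randomly Shifted Jump Pointers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forster and Goranci [STOC 2019] showed that a spanning forest of expected average stretch $n^{o(1)}$ can be maintained under edge insertions and deletions in time $n^{1/2+o(1)}$ per update. Their proof and the faster algorithm of Chechik and Zhang [SODA 2020] both rest on a hierarchy of dynamic low-diameter decompositions.

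We give a short, self-contained proof of the theorem that maintains no such decomposition and no shortest-path tree. We compute a static tree and, for the next $\sqrt m$ updates, only cut it into pieces, which we reconnect from scratch after each update. The cuts follow the pointers of a binary indexed tree laid over randomly shifted depths, and their analysis takes a few lines. The resulting bound on the expected stretch holds for each edge individually.
\end{abstract}

\section{Introduction}

A spanning tree is the sparsest subgraph that keeps a graph connected. It cannot keep the endpoints of every edge close together, but Alon, Karp, Peleg, and West~\cite{AKPW} proved that it can do so on average. Such \emph{low-stretch trees} are now a standard tool in solvers for linear systems and flow problems. Baswana, Khurana, and Sarkar~\cite{BKS} asked whether they can be maintained in a changing graph, and Forster and Goranci~\cite{FG} gave the first algorithm with sublinear update time. This paper gives a simpler proof of their theorem.

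The difficulty lies in the deletion of a tree edge, which may destroy the tree paths of many other edges at once. The algorithms of~\cite{FG,CZ} respond by repairing the clusters from which the tree was built. They must detect clusters whose diameter has grown, and they must control how the repairs at one scale disturb the next. We leave the clusters alone. Instead we make $O(\log n)$ further cuts in the tree, at places that depend only on the depth of the deleted edge and on one random number.

\paragraph*{Related Work.}
Forster and Goranci maintain random-shift clusterings with modified Even--Shiloach trees~\cite{ES}. They bound how often an edge becomes an inter-cluster edge, and they stack the clusterings as in~\cite{AKPW}. Chechik and Zhang~\cite{CZ} keep the hierarchy and reach update time $n^{o(1)}$ with a better decomposition. It tracks distances from random centers, carves balls around nodes that drift away, and resamples a center when a ball is too large. Forster, Goranci, and Henzinger~\cite{FGH} extend this method to tree embeddings that need not be subgraphs.

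The closest work to ours is a second line of research, based on the $j$-trees of M\k{a}dry~\cite{Mad}. Chen, Goranci, Henzinger, Peng, and Saranurak~\cite{CGHPS} cut a static tree into rooted pieces, make the endpoints of updated edges roots, and sparsify the graph between the pieces. Chen, Kyng, Liu, Peng, Probst Gutenberg, and Sachdeva~\cite[Lemma~6.5]{CKLPPS} add stretch overestimates that are fixed in advance. By recursion they obtain probabilistic low-stretch trees with subpolynomial update time. We take our outline and the idea of fixed overestimates from these papers.

The construction in~\cite{CKLPPS} chooses its cuts using edge congestions and a heavy-light decomposition. It also splits the tree beforehand into pieces of bounded volume, and it needs an expander-based spanner that supports vertex splits. Our contribution is a cutting rule (Lemma~\ref{lem:jump}) and an implementation that need none of this. The pointers in the rule are those of Fenwick~\cite{Fen}. Cutting at shifted depths is familiar from Klein, Plotkin, and Rao~\cite{KPR}, and relabeling the smaller side of a cut is a classical device found in~\cite{ES}.

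\paragraph*{Our Results.}
Let $n$ be the number of nodes and $m$ the current number of edges.

\begin{theorem}\label{thm:main}
Against an oblivious adversary, a spanning forest of a fully dynamic unweighted, undirected graph can be maintained in expected amortized time $m^{1/2+o(1)}$ per update so that, at any time, every edge has expected stretch $n^{o(1)}$.
\end{theorem}

\begin{corollary}\label{cor:main}
The same holds with expected amortized update time $n^{1/2+o(1)}$.
\end{corollary}

Averaging over the edges gives Theorem~1.1 and Corollary~1.2 of~\cite{FG}. Nothing is lost in the lower-order terms: the stretch is $2^{O(\sqrt{\log n}\log\log n)}$, as in their proof, and the update times exceed $\sqrt m$ and $\sqrt n$ by a factor of $2^{O(\sqrt{\log n})}$. We do not recover the faster update times of~\cite{CZ,CKLPPS}.

We use two standard tools, a static low-stretch forest and a dynamic spanner. Both kinds of algorithm predate~\cite{FG}, and we claim no novelty for them. Crude versions suffice, so we include their proofs. The paper thus relies on no cited result.

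\begin{lemma}[Static forest]\label{lem:static}
Let $N\ge4$, and let $H$ be a multigraph with at most $N$ nodes and edge lengths in $[1,N]$. In time $|E(H)|\log^{O(1)}N$ one can compute a random spanning forest $T$ of $H$ with $\E[\dist_T(x,y)]\le\alpha\dist_H(x,y)$ for all nodes $x,y$, where $\alpha=2^{O(\sqrt{\log N}\log\log N)}$.
\end{lemma}

\begin{lemma}[Dynamic spanner]\label{lem:spanner}
Let $N\ge4$, and let an unweighted multigraph on $N$ nodes be updated by an oblivious adversary. For some $\gamma=2^{O(\sqrt{\log N})}$, one can maintain a $\gamma$-spanner with initialization time $O(N)$ and expected time at most $\gamma$ per update. At any fixed time the spanner has at most $\gamma N$ edges, both in expectation and with probability at least $1-N^{-3}$.
\end{lemma}

\paragraph*{Structure of this Paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:forest} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The two tools are proved in Sections~\ref{sec:static} and~\ref{sec:spanner}.

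\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs.}
All graphs are undirected. The input graph $G$ is simple, while auxiliary graphs may have loops and parallel edges. We write $\dist_H$ for distance in $H$, where edges have length~$1$ unless stated otherwise. A \emph{spanning forest} of a graph is an acyclic subgraph with the same connected components. The \emph{stretch} of an edge $(u,v)$ of $G$ in a spanning forest $T$ is $\dist_T(u,v)$. A subgraph of an unweighted multigraph is a \emph{$\gamma$-spanner} if it joins the endpoints of every edge by a path of at most $\gamma$ edges. We write $\log$ for the binary logarithm.

\paragraph*{Dynamic Algorithms.}
We use the model of~\cite{FG}. The graph starts without edges, and each update inserts or deletes one edge. After each update the algorithm reports the changes to its output. An \emph{oblivious} adversary chooses the whole update sequence before the algorithm draws any random bits. Expected amortized time $f(m)$ means that the first $t$ updates take expected total time at most $\sum_{i\le t}f(m_i)$, where $m_i$ is the number of edges after update~$i$. Data attached to nodes is kept in search trees and created on first use, so isolated nodes cost nothing.

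\section{Technical Overview}\label{sec:overview}

\paragraph*{Cutting and Reconnecting.}
About every $\sqrt m$ updates we compute a static low-stretch forest and root its trees. When an edge is updated, we \emph{mark} its endpoints, and we cut every marked node from its parent. This removes deleted edges from the forest and leaves pieces with one marked node at the top of each. Contracting the pieces gives a \emph{core} graph with roughly $\sqrt m$ non-isolated nodes. A spanner of the core is small enough that we can run the static algorithm on it after every update.

\paragraph*{Keeping the Tops Close.}
The length of a core edge $(u,v)$ must pay for the walks from $u$ and $v$ to the tops of their pieces. These walks may be long even if $u$ and $v$ were close in the static forest, because the node just above a cut may be far below the next mark. So whenever we mark a node at depth $d$, we also mark its ancestor $2^j$ steps higher, where $2^j$ is the largest power of two dividing~$d$, and we repeat. The steps at least double, so there are only $O(\log n)$ of them. After a random shift of all depths, the step at any fixed node has expected length $O(\log n)$. Hence the walks cost only a logarithmic factor in expectation, whichever nodes get marked.

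\section{Dynamic Low-Stretch Forest}\label{sec:forest}

\subsection{Randomly Shifted Jump Pointers}\label{sec:jump}

Let $T_0$ be a rooted forest with fewer than $2^q$ edges. Choose $s$ uniformly from $\{1,\dots,2^q\}$. For each non-root node $x$, define
\[
\jump(x)=\text{the largest of } 1,2,4,\dots,2^q \text{ that divides } \depth(x)+s .
\]
Let $\up(x)$ be the ancestor $\jump(x)$ steps above $x$, or the root of its tree if there is no such ancestor. Let $D(u,v)$ be the distance in $T_0$ when the edge from each $x$ to its parent has length $\jump(x)$.

A set $R$ of nodes is \emph{closed} if it contains all roots and contains $\up(x)$ for each non-root $x\in R$. Given such a set, let $F$ be $T_0$ without the parent edges of the nodes in $R$. We call the trees of $F$ \emph{pieces}. The piece of a node $v$ contains exactly one node of $R$, namely its top node $\rho(v)$.

\begin{lemma}\label{lem:jump}
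Let $u$ and $v$ lie in the same tree of $T_0$.
\begin{enumerate}
\item[(a)] $\E[D(u,v)]\le(q+1)\dist_{T_0}(u,v)$.
\item[(b)] The sequence $u,\up(u),\up(\up(u)),\dots$ reaches the root within $q+1$ steps.
\item[(c)] For every $s$ and every closed set $R$ that puts $u$ and $v$ in different pieces,
\[
\dist_F(u,\rho(u))\le D(u,v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le j\le q$, the number $2^j$ divides $\depth(x)+s$ with probability $2^{-j}$. Hence $\E[\jump(x)]\le q+1$. Now sum along the path from $u$ to $v$.

(b) If neither $x$ nor $\up(x)$ is a root, then $\jump(x)<\depth(x)<2^q$. So $\depth(x)+s$ is an odd multiple of $\jump(x)$, and $\depth(\up(x))+s$ is an even multiple. Thus $\jump(\up(x))\ge2\jump(x)$, and the sequence contains at most $q+1$ non-roots.

(c) Walk from $u$ towards $v$ in $T_0$, and stop just before the first edge that is not in $F$. Say we stop at $w$ after $t$ steps. The next edge is the parent edge of some $x\in R$, so $D(u,v)\ge t+\jump(x)$. If $w=x$, then $\rho(w)=w$. Otherwise $w$ is the parent of $x$, and $\up(x)\in R$ is $w$ itself or lies fewer than $\jump(x)$ steps above $w$. In both cases $\rho(u)=\rho(w)$ is within $\jump(x)$ steps of $w$.
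\end{proof}

\subsection{Dynamic Low-Stretch Tree Algorithm}

The algorithm works in phases. Let $G_0$ be the graph at the start of a phase, and put
\[
M=|E(G_0)|+4,\qquad B=\lceil\sqrt M\rceil,\qquad q=\lceil\log M\rceil .
\]
The phase lasts for $B$ updates. At its start we compute a spanning forest $T_0$ of $G_0$ by Lemma~\ref{lem:static}, regarding isolated nodes as one-node trees. We root the trees arbitrarily, draw $s$, and let $R$ be the set of roots. Each edge $e=(u,v)$ gets a length that is fixed for the phase:
\[
\ell(e)=\begin{cases}1+2D(u,v)&\text{if $e$ is an edge of $G_0$,}\\ 1&\text{if $e$ is inserted during the phase.}\end{cases}
\]
An edge that is deleted and inserted again counts as a new edge. All lengths are at most $4M^2$.

The \emph{core} $C$ is the multigraph whose nodes are the pieces and whose edges are the current edges of $G$ between different pieces, with lengths $\ell$. We group its edges into $O(\log M)$ classes by the value of $\lfloor\log\ell(e)\rfloor$. We maintain a spanner of each class by Lemma~\ref{lem:spanner} and let $H$ be the union of these spanners. An update of the edge $(u,v)$ is handled as follows.
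\begin{enumerate}
\item Add $u,\up(u),\up(\up(u)),\dots$ and $v,\up(v),\up(\up(v)),\dots$ to $R$. This keeps $R$ closed.
\item Apply the resulting cuts and the update itself to $C$, and thereby to $H$.
\item Compute a spanning forest $T_C$ of $H$ by Lemma~\ref{lem:static}, with lengths $\ell$ and fresh random bits.
\item Output $T=F\cup T_C$, reading the edges of $T_C$ as edges of $G$.
\end{enumerate}
Both lemmas are used with $N=O(M^2)$, so $\alpha=2^{O(\sqrt{\log M}\log\log M)}$ and $\gamma=2^{O(\sqrt{\log M})}$.

\begin{lemma}\label{lem:stretch}
After each update, $T$ is a spanning forest of $G$ in which every edge has expected stretch $O(\alpha^2\gamma\log M)$.
\end{lemma}

\begin{proof}
Both endpoints of a deleted edge lie in $R$, so $F$ contains no deleted edge. The pieces are therefore disjoint subtrees of $G$ that cover all nodes. As $T_C$ is a spanning forest of $H$, and hence of $C$, the union $T$ is a spanning forest of $G$.

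Every core edge $e=(u,v)$ satisfies
\begin{equation}\label{eq:length}
\dist_F(\rho(u),u)+1+\dist_F(v,\rho(v))\le\ell(e).
\end{equation}
For an edge of $G_0$ this is Lemma~\ref{lem:jump}(c), applied to both endpoints. For an inserted edge it holds because $u,v\in R$. By~\eqref{eq:length}, a path between two pieces in $T_C$ expands to a walk in $T$ between their tops, with at most as many edges as the $\ell$-length of the path.

Now fix a current edge $e=(u,v)$, and condition on all random choices made before the latest Step~3. If $u$ and $v$ lie in one piece, then $e$ is an edge of $G_0$ and $\dist_T(u,v)\le D(u,v)\le\ell(e)$. Otherwise let $P$ and $Q$ be their pieces. Going via $\rho(u)$ and $\rho(v)$ gives
\[
\dist_T(u,v)\le\ell(e)+\dist_{T_C}(P,Q).
\]
The spanner for the class of $e$ ensures $\dist_H(P,Q)\le2\gamma\ell(e)$. So in both cases the conditional expectation of $\dist_T(u,v)$ is at most $(1+2\alpha\gamma)\ell(e)$.

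Finally, the phases and $G_0$ depend only on the update sequence. Lemma~\ref{lem:jump}(a) and the guarantee for $T_0$ thus give $\E[\ell(e)]\le1+2(q+1)\alpha$.
\end{proof}

\begin{lemma}\label{lem:time}
A phase takes expected time $M\cdot2^{O(\sqrt{\log M})}$.
\end{lemma}

\begin{proof}
The setup takes time $M\log^{O(1)}M$. Once $T_0$ is known, a depth-first search yields the pointers and the $D$-distances to the roots. Each length $\ell(e)$ then takes one lowest common ancestor query.

We represent the nodes of $C$ by labels, stored at the nodes of each piece. A tree of $T_0$ gets a fresh label when an update first touches it; until then it has no incident core edge. When a cut splits a piece, we traverse the two parts alternately to find the one with fewer nodes, using a number of steps proportional to its size. This part gets a fresh label. For every edge of $G$ incident to it, we delete the old copy from $C$ and insert the new copy, where these exist.

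By Lemma~\ref{lem:jump}(b), the phase uses at most $K=2(q+2)B$ labels, so the spanners run on a fixed set of $K$ nodes. A node is relabeled only when the size of its piece at least halves, hence $O(\log M)$ times. At most $M+B$ edges exist during the phase. So $C$ undergoes $O(M\log M)$ updates, which we generate in time $M\log^{O(1)}M$. These updates depend only on the input, $T_0$, and $s$, and not on the random bits of the spanners. By Lemma~\ref{lem:spanner}, the spanners process them in expected time $O(\gamma M\log M)$.

Step~3 is executed $B$ times, each time on $O(\gamma K\log M)$ edges in expectation. Since $BK=O(M\log M)$, this takes expected time $\gamma M\log^{O(1)}M$ in total. The same bound covers reporting the changes to $T$. They consist of one complete replacement at the start of the phase, the cuts, and the replacements of $T_C$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main}, with explicit bounds]\label{thm:explicit}
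The algorithm maintains a spanning forest in which every edge has expected stretch $2^{O(\sqrt{\log n}\log\log n)}$. For some constant $c>0$, its expected amortized update time is $f(m)=\sqrt{m+4}\cdot2^{c\sqrt{\log(m+4)}}$.
\end{theorem}

\begin{proof}
The stretch bound is Lemma~\ref{lem:stretch} with $M=O(n^2)$. The first phase has constant expected cost. We charge the cost of every later phase equally to the updates of the phase before it. If a phase has parameter $M$, then the next one has parameter at most $M+B\le2M$. By Lemma~\ref{lem:time}, each of its $B$ updates is therefore charged $\sqrt M\cdot2^{O(\sqrt{\log M})}$. Throughout the phase we have $m+4\ge M-B\ge M/3$, so this charge is at most $f(m)$ for a suitable $c$.
\end{proof}

\subsection{Input Graph Sparsification}

Since the stretch bound holds edge by edge, a spanner can take the place of the cut sparsifier used in~\cite{FG}.

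\begin{proof}[Proof of Corollary~\ref{cor:main}]
Assume $n\ge4$, and maintain a $\gamma$-spanner $G'$ of $G$ by Lemma~\ref{lem:spanner} with $N=n$. After each update, pass the net changes of $G'$, deletions first, to the algorithm of Theorem~\ref{thm:explicit}. Conditioned on the random bits of $G'$, this is a fixed update sequence, so the theorem applies. A spanning forest of $G'$ is a spanning forest of $G$. By the triangle inequality, the bound on the expected stretch grows by a factor of at most $\gamma$.

Consider one update of $G$, and let $Z\le n^2$ be the number of net changes to $G'$. Then $\E[Z]\le\gamma$. With probability at least $1-2n^{-3}$, the graph $G'$ has at most $\gamma n$ edges before and after these changes, and hence also in between. The expected amortized cost of the update is thus at most
\[
\gamma+\gamma\cdot f(\gamma n)+2n^{-3}\cdot n^2\cdot f(n^2)=\sqrt n\cdot2^{O(\sqrt{\log n})}.\qedhere
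\]
\end{proof}

\section{Static Low-Stretch Forest}\label{sec:static}

The following is the construction of Alon et al.~\cite{AKPW}, with random radii as in Bartal~\cite{Bar}.

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Put
\[
k=\lceil\sqrt{\log N}\rceil,\qquad \beta=4^{-k},\qquad p=\beta/2,\qquad r=\lceil\ln(N/p)/p\rceil,\qquad \Delta=4r+1 .
\]
Then $\beta^k\le N^{-2}$ and $1\le\beta\Delta=O(\log N)$. In particular, $\Delta^k\ge N$.

\emph{Ball carving.} We partition an unweighted multigraph with at most $N$ nodes as follows. Start a ball at any remaining node. Up to $r$ times, and as long as the ball has remaining neighbors, toss a coin: with probability $p$ stop, and otherwise add all these neighbors. Remove the ball and repeat. This takes linear time.

Some ball grows $r$ times with probability at most $N(1-p)^r\le p$. Fix an edge, and consider the first moment at which a ball contains one of its endpoints. The endpoints can end up in different balls only if this ball has already grown $r$ times or the next coin stops it. So they are separated with probability at most $2p=\beta$.

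\emph{Construction.} Start with the edgeless forest. In round $i=1,\dots,2k$, contract its trees and keep only the edges of length at most $\Delta^i$. Carve balls in this graph, ignoring lengths, and add a breadth-first search tree of each ball to the forest. At the end, extend the forest arbitrarily to a spanning forest $T$. Each round takes near-linear time.

After round $i$, every tree has diameter at most $\Delta^{i+1}$. Indeed, a path in a new tree uses at most $2r$ new edges and passes through at most $2r+1$ old trees. By induction, each of these contributes at most $\Delta^i$.

\emph{Stretch.} Take an edge $(x,y)$ of length $\lambda$, and let $i\ge1$ be minimal with $\lambda\le\Delta^i$. Then $i\le k$ and $\Delta^i\le\Delta\lambda$. Let $J$ be the number of rounds among $i,\dots,i+k-1$ after which $x$ and $y$ are still in different trees. Each round uses fresh coins, so $\Pr[J\ge j]\le\beta^j$. If $J<k$, then $x$ and $y$ are joined by the end of round $i+J$, and $\dist_T(x,y)\le\Delta^{i+J+1}$. In any case $\dist_T(x,y)\le N^2$. Therefore
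\[
\E[\dist_T(x,y)]\le\sum_{j=0}^{k-1}\beta^j\Delta^{i+j+1}+\beta^kN^2\le\bigl(k\Delta^2(\beta\Delta)^k+1\bigr)\lambda=2^{O(\sqrt{\log N}\log\log N)}\lambda .
\]
For an arbitrary pair of connected nodes, sum along a shortest path.
\end{proof}

\section{Dynamic Spanner Algorithm}\label{sec:spanner}

The following is a stripped-down variant of the clustering approach of Baswana et al.~\cite{BKS}, using only stars. As in~\cite{BFH}, we bound the expected cost of each update separately.

\begin{proof}[Proof of Lemma~\ref{lem:spanner}]
Fix $b=2^{\lceil\sqrt{\log N}\rceil}$. We define the spanner recursively for a multigraph on $\nu\le N$ nodes.

\emph{Construction.} Discard loops and keep only the oldest edge in each class of parallel edges. Call the resulting simple graph $X$. At initialization, order the nodes uniformly at random, and let $S$ consist of the first $\lfloor\nu/b\rfloor$ nodes. Let $c(v)$ be the earliest node among $v$ and its current neighbors in $X$.

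An edge $(u,v)$ of $X$ is \emph{forwarded} if $c(u),c(v)\in S$, and its \emph{image} is then an edge $(c(u),c(v))$. The images form a multigraph $X'$ on $S$. We maintain a spanner $H'$ of $X'$ recursively, with a fresh random order; the recursion ends when $S$ is empty. Our spanner $H$ consists of
\begin{itemize}
\item the edges $(v,c(v))$ with $c(v)\ne v$,
\item the edges of $X$ that are not forwarded, and
\item the forwarded edges whose image lies in $H'$.
\end{itemize}
There are $L\le1+\sqrt{\log N}$ levels, with at most $2N$ nodes in total. When analyzing a level, we condition on the orders of the earlier levels, which fixes its update sequence.

\emph{Stretch.} Each edge $(c(u),c(v))$ of $H'$ yields a walk $c(u),u,v,c(v)$ of at most three edges in $H$. So if $H'$ is a $\sigma$-spanner, then $H$ is a $(3\sigma+2)$-spanner. The last level has stretch~$1$, so the overall stretch is at most $5^L$.

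\emph{Time.} An update causes at most two updates of $X$. Consider one of them, say of the edge $(u,v)$, and let $d$ be the degree of $u$ in $X$ when this edge is present. The node $c(u)$ changes only if $v$ is the earliest among $u$ and its $d$ neighbors. This has probability $1/(d+1)$, and in that case we re-examine the at most $d$ edges at $u$. The same holds for $v$. Counting $(u,v)$ itself, we re-examine at most three edges in expectation. Each causes at most one deletion and one insertion in $X'$.

Hence the expected number of updates grows by a factor of at most $12$ per level. We keep the neighbors of each node in a search tree sorted by the random order, and parallel edges in linked lists. Then each re-examination takes time $O(\log N)$ and causes $O(1)$ changes to the spanner of its level, which are passed up through at most $L$ levels. The expected time per update is $O(12^L L\log N)=2^{O(\sqrt{\log N})}$.

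\emph{Size.} Suppose that $v$ has degree $d\ge10b\ln N$ in $X$. Then $\nu>b$, so $|S|\ge\nu/(2b)$. We have $c(v)\notin S$ only if $S$ misses all neighbors of $v$, which has probability at most $(1-d/\nu)^{|S|}\le e^{-d/(2b)}\le N^{-5}$. With probability at least $1-2N^{-4}\ge1-N^{-3}$, this happens for no such node on any level. In that case every edge that is not forwarded has an endpoint of degree below $10b\ln N$, and summing over the levels gives $|E(H)|\le2N(1+10b\ln N)$. Since $|E(H)|\le N^2$ always holds, the expected size exceeds this bound by at most~$1$.
\end{proof}

\begin{thebibliography}{AKPW95}

\bibitem[AKPW95]{AKPW} N.~Alon, R.~M. Karp, D.~Peleg, and D.~West. A graph-theoretic game and its application to the $k$-server problem. \emph{SIAM J. Comput.} 24(1), 1995.

\bibitem[Bar96]{Bar} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. \emph{FOCS}, 1996.

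\bibitem[BFH19]{BFH} A.~Bernstein, S.~Forster, and M.~Henzinger. A deamortization approach for dynamic spanner and dynamic maximal matching. \emph{SODA}, 2019. arXiv:1810.10932.

\bibitem[BKS12]{BKS} S.~Baswana, S.~Khurana, and S.~Sarkar. Fully dynamic randomized algorithms for graph spanners. \emph{ACM Trans. Algorithms} 8(4), 2012.

\bibitem[CGH+20]{CGHPS} L.~Chen, G.~Goranci, M.~Henzinger, R.~Peng, and T.~Saranurak. Fast dynamic cuts, distances and effective resistances via vertex sparsifiers. \emph{FOCS}, 2020. arXiv:2005.02368.

\bibitem[CKL+22]{CKLPPS} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{FOCS}, 2022. arXiv:2203.00671.

\bibitem[CZ20]{CZ} S.~Chechik and T.~Zhang. Dynamic low-stretch spanning trees in subpolynomial time. \emph{SODA}, 2020.

\bibitem[ES81]{ES} S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM} 28(1), 1981.

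\bibitem[Fen94]{Fen} P.~M. Fenwick. A new data structure for cumulative frequency tables. \emph{Software: Practice and Experience} 24(3), 1994.

\bibitem[FG19]{FG} S.~Forster and G.~Goranci. Dynamic low-stretch trees via dynamic low-diameter decompositions. \emph{STOC}, 2019. arXiv:1804.04928.

\bibitem[FGH21]{FGH} S.~Forster, G.~Goranci, and M.~Henzinger. Dynamic maintenance of low-stretch probabilistic tree embeddings with applications. \emph{SODA}, 2021. arXiv:2004.10319.

\bibitem[KPR93]{KPR} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. \emph{STOC}, 1993.

\bibitem[Mad10]{Mad} A.~M\k{a}dry. Fast approximation algorithms for cut-based problems in undirected graphs. \emph{FOCS}, 2010.

\end{thebibliography}

\end{document}
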